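\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\F{\mathbb{F}}
\def\Gr{\mathbf{G}}
\def\e{\varepsilon}
\def\tr{\operatorname{tr}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{\bf Higher energies below the third moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract
\end{center}

{\it \small
A set whose energies $\E_2$ and $\E_3$ nearly attain equality in H\"older's inequality is known to
have a large subset whose sumsets stop growing at two summands. We extend this theorem to
$\E_{2+\e}$ for every $\e>0$; the growth now stops at $\lceil 1+1/\e\rceil$ summands. This number is
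optimal for every $\e$, and our bound for the size of the sumsets has the optimal exponent whenever
$2/\e$ is an integer. We also show that the theorem in its original form fails for every moment
smaller than three.
}

\section{Introduction}

For a finite subset $A$ of an abelian group $\Gr$, write $r(x)$ for the number of pairs
$(a,b)\in A^2$ with $a-b=x$. The moments
$$
\E_k(A)=\sum_x r(x)^k\,,\qquad k\ge 1 \text{ real},
$$
are the {\it higher energies} of $A$, and $\E_2(A)$ is the usual additive energy. If
$\E_2(A)\ge |A|^3/K$, then H\"older's inequality gives $\E_{2+\e}(A)\ge |A|^{3+\e}/K^{1+\e}$ for all
$\e>0$. Our subject is the structure of sets for which the last bound is almost attained, that is,
\begin{equation}\label{f:hyp}
\E_2(A)\ge \frac{|A|^3}{K}\qquad\text{and}\qquad \E_{2+\e}(A)\le \frac{M|A|^{3+\e}}{K^{1+\e}}\,.
\end{equation}
One should think of $M$ as bounded, while $K$ may be a power of $|A|$.

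From the first inequality alone, the Balog--Szemer\'edi--Gowers theorem produces $A'\subseteq A$ with
$|A'|\gg |A|/K^{O(1)}$ and $|A'-A'|\ll K^4|A'|$, see \cite{schoen,rs}; Bloom \cite{bloom} lowered the
exponent to $100/27+o(1)$. Each further summand then costs another power of $K$. Schoen and Shkredov
\cite{ss} discovered that this cost disappears under (\ref{f:hyp}) if $\e>1$. They found
$A'\subseteq A$ such that for all $n,m$
\begin{equation}\label{f:old}
|A'|\ge (2M)^{-C}|A|\,,\qquad |nA'-mA'|\le (2M)^{C(n+m)}K|A'|\,,
\end{equation}
where $C=C(\e)$. Shkredov \cite{sh_ineq,sh_higher} extended (\ref{f:old}) to $\e=1$, a case treated in
\cite{ss} under the stronger assumption $|A-A|=K|A|$; see also \cite{sh_structure}. To our knowledge,
no theorem of this kind was known below the third moment. For $\e<1$ the paper \cite{ss} gives
$|A'-A'|\le (2M)^CK^4|A'|$, and Shkredov's theorem applies only with $MK^{1-\e}$ in place of $M$.

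We treat the whole remaining range $0<\e<1$. Put
\begin{equation}\label{f:h}
h=\Big\lceil 1+\frac1\e\Big\rceil\,,\qquad \kappa=\kappa(\e)=\sum_{j=0}^{h-2}(1-j\e)\,.
\end{equation}
Our main result (Theorem \ref{t:main}) says that (\ref{f:hyp}) yields $A'\subseteq A$ with
\begin{equation}\label{f:new}
|A'|\ge (2M)^{-C}|A|\,,\qquad |nA'-mA'|\le (2M)^{C(n+m)}K^{\kappa}|A'|
\end{equation}
for all $n,m$, and moreover that the set $A'-A'+A'-\dots\pm A'$ with $h$ summands has doubling at
most $(2M)^C$. For $\e=1$ we have $h=2$, $\kappa=1$, and this is Shkredov's theorem, up to the value
of $C$. For $1/2\le\e<1$ we have $h=3$ and $\kappa=2-\e$.

Here is the plan. After fixing notation, we estimate in section \ref{sec:traces} products of certain
matrices which encode the additive quadruples of $A$. As in the eigenvalue method of
\cite{ss,sh_higher}, the spectrum of the matrix $(r(x-y))$ plays the main role. The new point is to
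combine it with a trace inequality from non--commutative probability.

In section \ref{sec:popular} we deduce that, for many sequences of elements of $A$, the $(k+1)$th term
makes the alternating sum less popular by a factor of at most about $K^{1-(k-1)\e}$, and that there is
no loss in $K$ at all once $k\ge h$. Section \ref{sec:structure} contains the proof of the main
theorem. There we also note that for the difference set alone the exponent $4$ from \cite{ss} can be
replaced by $3$, which is better than (\ref{f:new}) when $\e<1/5$.

The last section is devoted to lower bounds. We show that $\kappa$ cannot be decreased if $2/\e$ is an
integer (Theorem \ref{t:kappa}) and that $h$ cannot be decreased for any $\e$ (Theorem \ref{t:h}).
Finally, for every $\e<1$ the bound (\ref{f:old}) is false already for $n=m=1$
(Theorem \ref{t:threshold}), so the third moment is its exact threshold. The shape of $\kappa$ and
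the examples were suggested by Zak's work \cite{zak} on secant defects of projective varieties, but no
algebraic geometry is used in the proofs.

\section{Notation}

All sets are finite, $[n]=\{1,\dots,n\}$, and $0<\e\le 1$. We put
$$
\delta_k=\max\{0,\,1-(k-1)\e\}\,,
$$
so that $\delta_k=0$ for $k\ge h$ and $\kappa=\delta_1+\dots+\delta_{h-1}$.

Let $\Sigma(a_1,\dots,a_k)=a_1-a_2+\dots+(-1)^{k-1}a_k$, and let $\Sigma_k(A)$ be the set of all such
alternating sums with $a_i\in A$. By $\rho_k(x)$ we denote the proportion of tuples in $A^k$ whose
alternating sum is $x$. The function $\rho_k$ is even if $k$ is even, and
\begin{equation}\label{f:rho}
\rho_{k+1}(x)=\frac1{|A|}\sum_{y\in A}\rho_k\big(x-(-1)^ky\big)\,.
\end{equation}
The number of solutions of $a_1+\dots+a_k=a_1'+\dots+a_k'$ in $A$ is denoted by $\T_k(A)$. Moving
terms between the two sides, we see that $\T_k(A)=|A|^{2k}\sum_x\rho_k(x)^2$ and, by the
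Cauchy--Schwarz inequality, that
\begin{equation}\label{f:CS}
|nA'-mA'|\ge |A'|^{2k}/\T_k(A)\qquad\text{for } A'\subseteq A,\ n+m\ge k\,.
\end{equation}

In sections \ref{sec:traces}--\ref{sec:structure} the non--empty set $A$ satisfies (\ref{f:hyp}), so
$K,M\ge1$. We write $N=|A|$ and $d=N/K$. Then (\ref{f:hyp}) reads
\begin{equation}\label{f:hyp'}
\sum_x r(x)^2\ge dN^2\,,\qquad
\sum_x r(x)^{2+\e}=\sum_{x,y\in A}r(x-y)^{1+\e}\le Md^{1+\e}N^2\,.
\end{equation}

For a matrix $W$, the symbol $\|W\|$ stands for its Hilbert--Schmidt norm. Constants implied by
$\ll$, $\gg$, $\asymp$ and $O(\cdot)$ are absolute, except in section \ref{sec:examples}.

\section{Traces and higher energies}
\label{sec:traces}

We begin with two facts about matrices. The first is a special case of an estimate from Buchholz's
proof of the non--commutative Khintchine inequality \cite{buchholz}, and the second is a form of Russo's
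Hausdorff--Young inequality for kernels \cite{russo}. We include proofs of both.

\begin{lemma}\label{l:trace}
Let $(W_z)$ be a finite family of real symmetric matrices of the same order, and let
$Q=\sum_zW_z^2$. Then for every positive integer $k$
$$
\sum_{z_1,\dots,z_k}\|W_{z_1}\cdots W_{z_k}\|^2\le \tr Q^k\,.
$$
\end{lemma}

\begin{proof}
Define positive semidefinite matrices by $X_1=Q$ and $X_{j+1}=\sum_zW_zX_jW_z$. The left--hand side
equals $\tr X_k$. With $\tau=\tr Q^k$, we prove by induction that $\tr X_j^{k/j}\le\tau$ for
$j\in[k]$. For $j=1$ this is an equality.

Suppose that it holds for some $j<k$. Take orthonormal bases $(u_a)$, $(v_b)$ with
$X_ju_a=\alpha_a^ju_a$ and $X_{j+1}v_b=\beta_b^{j+1}v_b$, where $\alpha_a,\beta_b\ge0$. Thus
$\sum_a\alpha_a^k\le\tau$, and we have to bound $\tau'=\sum_b\beta_b^k$. The numbers
$c_{ab}=\sum_z\langle W_zu_a,v_b\rangle^2$ satisfy
$$
\sum_a c_{ab}\alpha_a^j=\beta_b^{j+1}\,,\qquad \sum_bc_{ab}=\langle Qu_a,u_a\rangle\,,\qquad
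\sum_ac_{ab}=\langle Qv_b,v_b\rangle\,.
$$
By convexity $\sum_a\langle Qu_a,u_a\rangle^k\le\sum_a\langle Q^ku_a,u_a\rangle=\tau$, and the same
holds for $(v_b)$. Put $\omega=j/(k-1)$. The weighted arithmetic--geometric mean inequality and
H\"older's inequality give
\begin{align*}
\tau'=\sum_{a,b}c_{ab}\alpha_a^j\beta_b^{k-1-j}
&\le \omega\sum_a\alpha_a^{k-1}\langle Qu_a,u_a\rangle
+(1-\omega)\sum_b\beta_b^{k-1}\langle Qv_b,v_b\rangle\\
&\le \omega\tau+(1-\omega)\tau^{1/k}(\tau')^{1-1/k}\,.
\end{align*}
This is impossible if $\tau'>\tau$.
\end{proof}

\begin{lemma}\label{l:HY}
Let $T=(f(x,y)/N)$ be a positive semidefinite matrix of order at most $N$ with non--negative entries.
If $\sum_yf(x,y)^{1+\e}\le LN$ for every $x$, then $\tr T^{1+1/\e}\le L^{1/\e}$.
\end{lemma}

\begin{proof}
Put $p=1+1/\e\ge2$ and $\tau=\tr T^p$. Let $\mu_i$ be the positive eigenvalues of $T$, with orthonormal
eigenvectors $u_i$. For complex $\zeta$ let $T_\zeta$ have the entries
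$f(x,y)^{(1+\e)(1-\zeta/2)}/N$, zero entries being left zero. The entire function
$$
\varphi(\zeta)=\sum_i\mu_i^{p(1-\zeta/2)}\langle T_\zeta u_i,u_i\rangle
$$
is bounded in the strip $0\le\operatorname{Re}\zeta\le1$, and $\varphi(2/p)=\tau$ because $T_{2/p}=T$.
If $\operatorname{Re}\zeta=0$, then every row and column of $T_\zeta$ has $\ell^1$--norm at most $L$.
So its operator norm is at most $L$, and $|\varphi(\zeta)|\le L\tau$. If $\operatorname{Re}\zeta=1$,
then $\|T_\zeta\|^2\le L$, and $|\varphi(\zeta)|\le(L\tau)^{1/2}$ by the Cauchy--Schwarz inequality.
The three lines theorem gives $\tau\le(L\tau)^{1-1/p}$, that is, $\tau\le L^{p-1}$.
\end{proof}

Now we attach matrices to $A$. Given $L\ge1$, call $t\in\Gr$ {\it light} if $r(t)\le Ld$, and
{\it heavy} otherwise. Let
\begin{equation}\label{f:B}
B=\Big\{x\in A~:~\sum_{y\in A}r(x-y)^{1+\e}\le Ld^{1+\e}N\Big\}\,.
\end{equation}
For $z\in A$ define a symmetric matrix $W_z$, indexed by $B\times B$, as follows: $W_z(x,y)=1$ if
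$x+y-z\in A$ and both $x-z$ and $y-z$ are light, and $W_z(x,y)=0$ otherwise.

\begin{proposition}\label{p:products}
For every positive integer $k$
$$
\sum_{z_1,\dots,z_k\in A}\|W_{z_1}\cdots W_{z_k}\|^2\le (Ld)^{2k}N^kK^{\delta_k}\,.
$$
\end{proposition}

\begin{proof}
Put $T(x,y)=r(x-y)/(dN)$ for $x,y\in B$. Since $r(x-y)=|(A-x)\cap(A-y)|$, this is a Gram matrix. We
have $\tr T=|B|/d\le K$, and Lemma \ref{l:HY} gives $\tr T^p\le L^{1/\e}$ for $p=1+1/\e$. If $k\le p$,
then H\"older's inequality for the eigenvalues yields
$\tr T^k\le(\tr T)^{\delta_k}(\tr T^p)^{(k-1)\e}$. If $k>p$, then $\tr T^k\le(\tr T^p)^{k/p}$. In both
cases
$$
\tr T^k\le L^kK^{\delta_k}\,.
$$
Let $Q=\sum_{z\in A}W_z^2$. The entry $Q(x,x')$ counts the pairs $(y,z)$ with
$W_z(x,y)=W_z(y,x')=1$. For such a pair $t=y-z$ is light and $x+t,\,x'+t\in A$. There are at most
$r(x-x')$ such $t$, and each comes from at most $Ld$ pairs. Hence $0\le Q(x,x')\le Ld^2N\,T(x,x')$, and
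so $\tr Q^k\le(Ld^2N)^k\tr T^k$. It remains to apply Lemma \ref{l:trace}.
\end{proof}

\section{Popular alternating sums}
\label{sec:popular}

Adding the same element to two neighbouring entries of a tuple does not change its alternating sum. In
this section we find a large set of tuples within which this operation can be repeated freely, and then
use Proposition \ref{p:products} to show that the operations produce many different outcomes.

Let $P=\{x:r(x)\ge d/2\}$. Then $\sum_{x\in P}r(x)^2\ge dN^2/2$ by (\ref{f:hyp'}), while H\"older's
inequality bounds this sum by $(\sum_{x\in P}r(x))^{\e/(1+\e)}\E_{2+\e}(A)^{1/(1+\e)}$. Therefore
\begin{equation}\label{f:P}
|P|\le \frac{2N^2}d\,,\qquad \sum_{x\in P}r(x)\ge2\gamma N^2\,,\qquad\text{where }\
\gamma=\frac14(2M)^{-1/\e}\,.
\end{equation}
Fix an integer $l\ge2$ and put
\begin{equation}\label{f:parameters}
\theta=\frac{\gamma^{l-1}}{8l}\,,\qquad L=\Big(\frac{4M}{\gamma\theta}\Big)^{1/\e}\,,\qquad
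\lambda=\Big(\frac\theta L\Big)^{2l}\,.
\end{equation}
Note that $\lambda\le\theta\le1/(8l)$ and $\log(1/\lambda)\ll l^2\e^{-2}\log(2M)$. Light elements, the
set $B$ and the matrices $W_z$ now refer to this value of $L$.

We need the inequality of Blakley and Roy \cite{br}: if a symmetric relation on an $N$--element set
contains at least $\gamma N^2$ ordered pairs, then there are at least $\gamma^{l-1}N^l$ sequences of
length $l$ in which any two neighbouring terms are related.

\begin{lemma}\label{l:Omega}
There is a set $\Omega\subseteq B^l$ with $|\Omega|\ge4l\theta N^l$ such that for all
$(a_1,\dots,a_l)\in\Omega$ and $i\in[l-1]$ the difference $a_i-a_{i+1}$ is light, and
$$
(a_1,\dots,a_{i-1},a_i+t,a_{i+1}+t,a_{i+2},\dots,a_l)\in\Omega
$$
for at least $\theta d$ light elements $t$.
\end{lemma}

\begin{proof}
By (\ref{f:hyp'}) we have
$$
\sum_{t\text{ heavy}}r(t)^2\le\frac{MdN^2}{L^{\e}}=\frac{\gamma\theta dN^2}4\,,\qquad
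|A\setminus B|\le\frac{MN}L\le\frac{\gamma N}4\,.
$$
Start with the pairs $(x,y)\in A^2$ such that $x-y\in P$. Discard those for which $x-y$ is heavy;
there are at most $(Ld)^{-1}\sum_{t\text{ heavy}}r(t)^2\le\gamma N^2/4$ of them. Next discard those
for which $x+t,\,y+t\in A$ holds for more than $\theta d$ heavy $t$; there are at most
$(\theta d)^{-1}\sum_{t\text{ heavy}}r(t)^2\le\gamma N^2/4$ of them. Finally discard the at most
$\gamma N^2/2$ pairs outside $B^2$. By (\ref{f:P}), a symmetric relation $\Gamma$ with
$|\Gamma|\ge\gamma N^2$ is left. The set $\Omega_0$ of $l$--tuples with all $(a_i,a_{i+1})\in\Gamma$
has at least $\gamma^{l-1}N^l=8l\theta N^l$ elements.

By an {\it $i$--class} we mean the set of all tuples in $A^l$ with prescribed entries $a_j$,
$j\ne i,i+1$, and a prescribed difference $a_i-a_{i+1}\in P$. For each $i$ there are at most
$N^{l-2}|P|\le2N^l/d$ classes. Starting from $\Omega_0$, as long as some class meets the current set
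in a non--empty set of fewer than $2\theta d$ tuples, delete these tuples. No class is used twice, so
at most $4l\theta N^l$ tuples are deleted. Let $\Omega$ be what remains. For any tuple of $\Omega$ and
any $i$, its $i$--class provides at least $2\theta d$ values of $t$ which keep the tuple in $\Omega$.
At most $\theta d$ of them are heavy, since $(a_i,a_{i+1})\in\Gamma$.
\end{proof}

\begin{proposition}\label{p:popular}
There are at least $\lambda N^l$ tuples $(a_1,\dots,a_l)\in A^l$ such that
\begin{equation}\label{f:step}
\rho_{k+1}(\Sigma(a_1,\dots,a_{k+1}))\ge\lambda K^{-\delta_k}\rho_k(\Sigma(a_1,\dots,a_k))
\qquad\text{for all }k\in[l-1]\,,
\end{equation}
and such that the same inequalities hold for the reversed tuple $(a_l,\dots,a_1)$.
\end{proposition}

\begin{proof}
Take $\Omega$ from Lemma \ref{l:Omega} and fix $k\in[l-1]$. Let $F\subseteq A^{k+1}$ consist of those
initial segments of tuples of $\Omega$ which violate the inequality in (\ref{f:step}) for this $k$. We
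claim that $|F|\le\theta N^{k+1}$.

Extend $(a_1,\dots,a_{k+1})\in F$ to a tuple of $\Omega$, put $x_k=a_{k+1}$, and apply the operation
of Lemma \ref{l:Omega} successively for $i=k,k-1,\dots,1$. The operation at position $i$ replaces the
two entries $(a_i,x_i)$ by
$$
(x_{i-1},z_i):=(a_i+t_i,\,x_i+t_i)\,,
$$
and there are at least $\theta d$ choices for the light element $t_i$. We have
$x_{i-1}+x_i-z_i=a_i\in A$. The elements $x_i-z_i=-t_i$ and $x_{i-1}-z_i$ are light, the latter being a
difference of neighbouring entries of a tuple of $\Omega$. Hence
\begin{equation}\label{f:path}
W_{z_1}(x_0,x_1)\cdots W_{z_k}(x_{k-1},x_k)=1\,.
\end{equation}
The sequence $(x_0,\dots,x_k,z_1,\dots,z_k)$ determines $a_1,\dots,a_{k+1}$ and $t_1,\dots,t_k$. So we
obtain at least $(\theta d)^k|F|$ different solutions of (\ref{f:path}).

The operations preserve the alternating sum, that is,
$s:=\Sigma(x_0,z_1,\dots,z_k)$ equals $\Sigma(a_1,\dots,a_{k+1})$. By the definition of $F$, all our
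solutions therefore satisfy
\begin{equation}\label{f:rare}
\rho_k\big(s-(-1)^kx_k\big)>\lambda^{-1}K^{\delta_k}\rho_{k+1}(s)\,.
\end{equation}
Let $Z$ be the set of all $(x_0,z_1,\dots,z_k,x_k)\in B\times A^k\times B$ with property
(\ref{f:rare}). Given $x_0,z_1,\dots,z_k$, identity (\ref{f:rho}) leaves at most
$\lambda K^{-\delta_k}N$ possibilities for $x_k$. Thus $|Z|\le\lambda K^{-\delta_k}N^{k+2}$. The
Cauchy--Schwarz inequality and Proposition \ref{p:products} now give
\begin{align*}
(\theta d)^k|F|&\le\sum_{Z}(W_{z_1}\cdots W_{z_k})(x_0,x_k)\\
&\le|Z|^{1/2}\big((Ld)^{2k}N^kK^{\delta_k}\big)^{1/2}\le\lambda^{1/2}(Ld)^kN^{k+1}\,.
\end{align*}
So $|F|\le(\theta/L)^{l-k}N^{k+1}\le\theta N^{k+1}$, as claimed.

Consequently at most $l\theta N^l$ tuples of $\Omega$ violate (\ref{f:step}). The reversed tuples of
$\Omega$ also form a set with the properties listed in Lemma \ref{l:Omega}, so the same bound holds for
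them. At least $2l\theta N^l\ge\lambda N^l$ tuples are left.
\end{proof}

Multiplying the inequalities (\ref{f:step}) and using $\rho_1(a_1)=1/N$, we get a lower bound for
$\T_l(A)=N^l\sum_{\mathbf a\in A^l}\rho_l(\Sigma(\mathbf a))$.

\begin{corollary}\label{c:T}
If $A$ satisfies (\ref{f:hyp}), then for every $l\ge2$
$$
\T_l(A)\ge(2M)^{-O(l^3/\e^2)}\,\frac{|A|^{2l-1}}{K^{\delta_1+\dots+\delta_{l-1}}}\,.
$$
\end{corollary}

\section{The structure of sets with small $\E_{2+\e}$}
\label{sec:structure}

We use the Balog--Szemer\'edi--Gowers theorem in Schoen's form \cite{schoen}, combined with the
Pl\"unnecke--Ruzsa inequality (see \cite{tv}).

\begin{lemma}\label{l:BSG}
Let $0<\alpha\le1/2$ and $\E_2(U)\ge\alpha|U|^3$. Then there is $H\subseteq U$ such that
$|H|\gg\alpha|U|$ and $|nH-nH|\le\alpha^{-O(n)}|H|$ for all $n\ge1$.
\end{lemma}

We can now prove the main result.

\begin{theorem}\label{t:main}
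Let $0<\e\le1$, and let $h$, $\kappa$ be given by (\ref{f:h}). There is a constant $C\ll\e^{-6}$ with
the following property. If a finite subset $A$ of an abelian group satisfies $\E_2(A)\ge|A|^3/K$ and
$\E_{2+\e}(A)\le M|A|^{3+\e}/K^{1+\e}$, then there is $A'\subseteq A$ such that
$$
|A'|\ge(2M)^{-C}|A|\,,\qquad |\Sigma_h(A')|\le(2M)^CK^\kappa|A'|\,,
$$
and for all non--negative integers $n,m$
$$
|nA'-mA'|\le(2M)^{C(n+m)}\,|\Sigma_h(A')|\,.
$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:popular} with $l=2h$, and put $\eta=\lambda^h$. Then $\eta\le1/(16h)$ and
$\log(1/\eta)\ll\e^{-5}\log(2M)$. Write $\rho=\rho_h$ and $\rho(X)=\sum_{x\in X}\rho(x)$. We give a
pair $(u,v)\in\Gr^2$ the weight $\rho(u)\rho(v)$.

For a tuple supplied by the proposition let $u=\Sigma(a_1,\dots,a_h)$ and
$v=\Sigma(a_{2h},\dots,a_{h+1})$, so that $\Sigma(a_1,\dots,a_{2h})=u-v$. Multiply the inequalities
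(\ref{f:step}) first over $k<h$, and then over $h\le k<2h$, where $\delta_k=0$. Doing the same for the
reversed tuple, we get
\begin{equation}\label{f:uv}
\min\{\rho(u),\rho(v)\}\ge\frac{\eta}{K^\kappa N}\,,\qquad
\rho_{2h}(u-v)\ge\eta\max\{\rho(u),\rho(v)\}\,.
\end{equation}
Hence the set $\mathcal G$ of all pairs satisfying (\ref{f:uv}) has weight at least $\eta$.

First we find a level set of $\rho$ with large additive energy, in the spirit of \cite{bg}. Put
$R=4/\eta^2$. Since $\rho_{2h}$ sums to one, for each $v$ there are at most $1/(\eta\rho(v))$ elements
$u$ with $(u,v)\in\mathcal G$. So the pairs of $\mathcal G$ with $\rho(u)<\rho(v)/R$ have weight at
most $1/(\eta R)=\eta/4$, and the same is true with $u,v$ interchanged. Every other pair of
$\mathcal G$ lies in $U_j^2$ for some $j\ge0$, where
$$
U_j=\{x~:~R^{-j-2}<\rho(x)\le R^{-j}\}\,.
$$
Let $w_j\le\rho(U_j)^2$ be the weight of $\mathcal G\cap U_j^2$. As $\sum_j\rho(U_j)\le2$, we have
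$\eta/2\le\sum_jw_j\le2\max_jw_j^{1/2}$. Choose $j$ with $w_j\ge\eta^2/16$ and put $U=U_j$,
$\Delta=R^{-j}$. By (\ref{f:uv}),
\begin{equation}\label{f:U}
|U|\le R^2/\Delta\le\eta^{-O(1)}K^\kappa N\,.
\end{equation}
The set $\mathcal G\cap U^2$ has at least $\eta^2/(16\Delta^2)$ pairs. Their differences take at most
$R^2/(\eta\Delta)$ values, again by (\ref{f:uv}). The Cauchy--Schwarz inequality gives
$\E_2(U)\ge\eta^{O(1)}\Delta^{-3}\ge\eta^{O(1)}|U|^3$. By Lemma \ref{l:BSG} and the bound
$\rho(U)\ge\eta/4$, there is $H\subseteq U$ such that
\begin{equation}\label{f:H}
\beta:=\rho(H)\ge\eta^{O(1)}\,,\qquad |nH-nH|\le\eta^{-O(n)}|H|\quad\text{for all }n\ge1\,.
\end{equation}

Next we pass from $H$ to a subset of $A$. Let $\mathcal H$ be the set of the $\beta N^h$ tuples in
$A^h$ whose alternating sum lies in $H$. For $i\in[h]$ and $a\in A$, let
$\mathcal H_{i,a}\subseteq A^{h-1}$ be obtained from the tuples of $\mathcal H$ with $i$th entry $a$
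by deleting this entry. Put
$$
A_i=\Big\{a\in A~:~|\mathcal H_{i,a}|\ge\frac{\beta N^{h-1}}{2h}\Big\}\,,\qquad
A'=A_1\cup\dots\cup A_h\,.
$$
At least $\beta N^h/2$ tuples of $\mathcal H$ lie in $A_1\times\dots\times A_h$, and an element of $H$
is the alternating sum of at most $\Delta N^h$ tuples. Therefore
\begin{equation}\label{f:lower}
|A'|\ge(\beta/2)^{1/h}N\ge\eta^{O(1)}N\,,\qquad
|\Sigma_h(A')|\ge\frac{\beta}{2\Delta}\ge\eta^{O(1)}|H|\,.
\end{equation}

Let $X_i$ be a maximal subset of $A_i$ for which the sets $\mathcal H_{i,x}$, $x\in X_i$, are pairwise
disjoint. Then $|X_i|\le2h/\beta$. For every $a\in A_i$ the set $\mathcal H_{i,a}$ meets some
$\mathcal H_{i,x}$ with $x\in X_i$, and then $a-x\in H-H$. So $A'\subseteq X+H-H$, where
$X=X_1\cup\dots\cup X_h$ has at most $2h^2/\beta\le\eta^{-O(1)}$ elements. By (\ref{f:H}), for
$n+m\ge1$
\begin{equation}\label{f:upper}
|nA'-mA'|\le|X|^{n+m}\,|(n+m)H-(n+m)H|\le\eta^{-O(n+m)}|H|\,.
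\end{equation}
The first and the third assertion follow from (\ref{f:lower}) and (\ref{f:upper}). The second follows
from (\ref{f:upper}) with $n+m=h$, together with (\ref{f:U}) and (\ref{f:lower}).
\end{proof}

If $\e$ is small and only the difference set is of interest, the next bound is stronger. Its proof
does not need the trace estimates; it is a variant of Gowers's argument \cite{gowers}, which was also
the source of the exponent $4$ in \cite{ss}.

\begin{proposition}\label{p:K3}
If $A$ satisfies (\ref{f:hyp}), then there is $A'\subseteq A$ with $|A'|\ge(2M)^{-C}|A|$ and
$|A'-A'|\le(2M)^CK^3|A'|$, where $C\ll\e^{-2}$.
\end{proposition}

\begin{proof}
Put $S_x=A\cap(x-P)$ and $A_1=\{x\in A:|S_x|\ge\gamma N\}$. By (\ref{f:P}), $|A_1|\ge\gamma N$. The set
$P'=\{x:r(x)\ge\gamma^2d/4\}$ contains $P$, and $|P'|\le4\gamma^{-2}KN$. For $X\subseteq A_1$ the
Cauchy--Schwarz inequality gives
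$$
\sum_{x,y\in X}r(x-y)=\sum_s|X\cap(A+s)|^2\ge\frac{(\gamma N|X|)^2}{|P|}\ge\frac{\gamma^2d|X|^2}2\,.
$$
The pairs with $x-y\in P'$ contribute at least $\gamma^2d|X|^2/4$ to the first sum. By H\"older's
inequality and (\ref{f:hyp'}), if $|X|\ge\gamma^2N/4$, then there are at least $8\xi N^2$ such pairs,
where $8\xi=(\gamma^6/64)^{1+1/\e}M^{-1/\e}$.

Call $(x,y)\in A_1^2$ {\it bad} if $|S_x\cap S_y|<\xi\gamma^2N/2$. For a uniformly random $a\in A$ put
$Y=A_1\cap S_a$. The mean of $|Y|^2$ is at least $\gamma^2|A_1|^2$, and the mean of the number $b$ of
bad pairs in $Y^2$ is at most $\xi\gamma^2|A_1|^2/2$. So for some $a$ we have
$|Y|^2-b/\xi\ge\gamma^2|A_1|^2/2$, whence $|Y|\ge\gamma^2N/2$ and $b\le\xi|Y|^2$. The set $X$ of
elements of $Y$ with at most $2\xi N$ bad partners in $Y$ has size at least $|Y|/2$. Let $A'$ consist
of those $x\in X$ for which $x-u\in P'$ holds for at least $4\xi N$ elements $u\in X$. By the previous
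paragraph, $|A'|\ge4\xi N$.

Given $x,y\in A'$, there are at least $2\xi N$ elements $u\in X$ such that $x-u\in P'$ and $(u,y)$ is
not bad. For each of them there are at least $\xi\gamma^2N/2$ elements $v\in S_u\cap S_y$. Since
$x-y=(x-u)+(u-v)+(v-y)$, we obtain $\xi^2\gamma^2N^2|A'-A'|\le|P'|^3$, which is the required bound.
\end{proof}

\section{Matrices of rank one and lower bounds}
\label{sec:examples}

For a set $A$, let $K(A)$ and $M(A)$ be the values of $K$ and $M$ which turn both inequalities in
(\ref{f:hyp}) into equalities:
$$
K(A)=\frac{|A|^3}{\E_2(A)}\,,\qquad M(A)=\frac{\E_{2+\e}(A)\,|A|^{2\e}}{\E_2(A)^{1+\e}}\,.
$$
These quantities, as well as $\T_k(A)$, are multiplicative under Cartesian products.

All our examples come from one family. Let $q$ be an odd prime, $e\in\{1,2\}$ and $g\ge2$. For
$c\in\F_{q^e}$ put $\bar c=c^q$, and denote the conjugate transpose of a matrix $x$ by $x^*$. Let $\Gr$
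be the additive group of $g\times g$ matrices over $\F_{q^e}$ with $x^*=x$. These are the symmetric
matrices if $e=1$ and the Hermitian ones if $e=2$. Consider the set
$$
V=V_{e,g}=\{uu^*~:~u\in\F_{q^e}^{\,g},\ u\ne0\}\subseteq\Gr\,.
$$
Each element of $V$ comes from $w$ vectors $u$, where $w=2$ if $e=1$ and $w=q+1$ if $e=2$. Hence
$$
|\Gr|=q^{g+e\binom g2}\,,\qquad |V|=\frac{q^{eg}-1}w\asymp q^{e(g-1)+1}\,.
$$
Put $D=(q-1)/2$ if $e=1$ and $D=q(q-1)$ if $e=2$. Let $\nu=(q^e-1)/(q^{eg}-1)\le q^{-e}$ be the
proportion of linearly dependent pairs among pairs of non--zero vectors. In this section $r$ refers to
$V$, and the implied constants may depend on $g$.

\begin{lemma}\label{l:V}
We have $r(x)\le D$ for all $x\ne0$, with equality if $x=uu^*-vv^*$ and $u,v$ are linearly independent.
Furthermore,
\begin{equation}\label{f:V}
(1-\nu)D|V|^2\le\E_2(V)\le(D+1)|V|^2\,,\qquad M(V)\le1+O\big(q^{\e(e(g-2)+1)-e}\big)\,,
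\end{equation}
\begin{equation}\label{f:TV}
\T_g(V)\ll\frac{|V|^{2g}}{|\Gr|}\,,\qquad \T_{g+1}(V)\le\big(1+O(1/q)\big)\frac{|V|^{2g+2}}{|\Gr|}\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=uu^*-vv^*=UJU^*$, where $U$ has the columns $u,v$ and $J=\operatorname{diag}(1,-1)$. If $u,v$
are independent, then $x$ has rank two and the same column space as $U$. So the solutions of
$U'JU'^*=x$ are $U'=UY$ with $YJY^*=J$. These $Y$ form the split orthogonal group, of order $2(q-1)$, if
$e=1$, and the unitary group, of order $q(q+1)(q^2-1)$, if $e=2$. Dividing by $w^2$, we get $r(x)=D$.
If $x$ has rank one, then in each representation both $u$ and $v$ span the column space of $x$, and so
$r(x)\le(q^e-1)/w\le D$.

The bounds for $\E_2(V)=\sum_{x,y\in V}r(x-y)$ follow, and also
$\E_{2+\e}(V)\le|V|^{2+\e}+D^{1+\e}|V|^2$. Thus $M(V)\le(1-\nu)^{-2}(1+|V|^\e D^{-1-\e})$, which gives
(\ref{f:V}) because $D\asymp q^e$.

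The characters of $\Gr$ are $x\mapsto\exp(2\pi i\tr(\xi x)/q)$, $\xi\in\Gr$. The mean value of this
character on $V$ is
$$
\psi(\xi)=\frac1{q^{eg}-1}\sum_{u\ne0}\exp(2\pi i\,u^*\xi u/q)\,.
$$
For $a\in\F_q\setminus\{0\}$ the Gauss sum $\sum_{c\in\F_{q^e}}\exp(2\pi i\,ac\bar c/q)$ has modulus
$q^{e/2}$. Diagonalizing the form $u^*\xi u$, we see that $|\psi(\xi)|\ll q^{-ej/2}$ if $\xi$ has rank
$j$. Diagonalization also shows that such a $\xi$ is a sum of $j$ matrices $auu^*$, with $a$ equal to
$1$ or to a fixed quadratic non--residue. So there are $O(q^{ejg})$ matrices of rank $j$. For
$k\in\{g,g+1\}$ we obtain
$$
\frac{|\Gr|\,\T_k(V)}{|V|^{2k}}=\sum_\xi|\psi(\xi)|^{2k}\le1+O\Big(\sum_{j=1}^gq^{ej(g-k)}\Big)\,,
$$
and (\ref{f:TV}) follows.
\end{proof}

The sets $V$ themselves show that the exponent in Theorem \ref{t:main} is sharp for
$\e=1,\frac23,\frac12,\frac25,\frac13,\dots$

\begin{theorem}\label{t:kappa}
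Let $\e=2/j$, where $j\ge2$ is an integer. There are sets $A$ with $M(A)\ll_\e1$ and with $K=K(A)$
arbitrarily large such that
$$
|nA'-mA'|\gg_\e\alpha^{2h}K^\kappa|A|
$$
whenever $A'\subseteq A$, $|A'|\ge\alpha|A|$ and $n+m\ge h$.
\end{theorem}

\begin{proof}
Take $A=V_{e,h}$, where $e=1$ if $j$ is even and $e=2$ if $j$ is odd. We have $h=j/2+1$ in the first
case and $h=(j+3)/2$ in the second, so $\e(e(h-2)+1)=e$ in both. By (\ref{f:V}), $M(A)\ll1$ and
$K\asymp q^{e(h-2)+1}$. Hence $K^{\delta_k}\asymp q^{e(h-1-k)+1}$ for $k\in[h-1]$, and
$$
K^\kappa|A|\asymp\prod_{k=0}^{h-1}q^{e(h-1-k)+1}=|\Gr|\,.
$$
Now use (\ref{f:CS}) and the first bound in (\ref{f:TV}).
\end{proof}

If the exponent of $q$ in (\ref{f:V}) is negative, then $M(V)\to1$ as $q\to\infty$, and we can afford
to take Cartesian powers. This shows that fewer than $h$ summands do not suffice, whatever their signs.
(For $\e=1$, $h=2$ this is already contained in Theorem \ref{t:kappa}.)

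\begin{theorem}\label{t:h}
Let $0<\e<1$ and $\Lambda\ge1$. There is a set $A$ with $M(A)\le2$ such that for every $A'\subseteq A$
with $|A'|\ge|A|/\Lambda$ and all $n,m$ with $n+m=h-1$, the set $S=nA'-mA'$ satisfies
$|S\pm A'|\ge\Lambda|S|$.
\end{theorem}

\begin{proof}
Put $g=h-1\ge2$ and $V=V_{1,g}$. Fix an integer $t$ with $(3/2)^t\ge2\Lambda^{2h+1}$, and let
$A=V^t\subseteq\Gr^t$. Since $(g-1)\e<1$, for large $q$ Lemma \ref{l:V} gives $M(A)\le2$ and
$\T_h(A)\le2|A|^{2h}/|\Gr|^t$. By (\ref{f:CS}),
$$
|S\pm A'|\ge\tfrac12\Lambda^{-2h}|\Gr|^t\,.
$$
An element of $nV-mV$ has the form $U\operatorname{diag}(\pm1,\dots,\pm1)U^*$, with a square matrix $U$
and $m$ minus signs. Its determinant is $(-1)^m$ times a square, and so takes one of $(q+1)/2$ values.
On the other hand, the determinant of a matrix from $\Gr$ is an affine function of the last diagonal
entry. The coefficient of this entry is a non--zero polynomial of degree $g-1$ in the other entries,
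so it vanishes for a proportion at most $(g-1)/q$ of the matrices. Thus $|nV-mV|\le\frac23|\Gr|$ for
large $q$, and $|S|\le(2/3)^t|\Gr|^t$.
\end{proof}

Finally, we show that below the third moment (\ref{f:old}) fails even for the difference set.

\begin{theorem}\label{t:threshold}
Let $0<\e<1$ and $\Lambda\ge1$. There is a set $A$ with $M(A)\le2$ such that
$$
|A'-A'|\ge\Lambda\,K(A)\,|A|
$$
for every $A'\subseteq A$ with $|A'|\ge|A|/\Lambda$.
\end{theorem}

\begin{proof}
Let $V=V_{2,2}$, so that $|V|=(q-1)(q^2+1)$, $D=q(q-1)$ and $\nu=1/(q^2+1)$. By (\ref{f:V}),
$$
M(V)\le1+O(q^{\e-2})\,,\qquad K(V)|V|\le\frac{|V|^2}{(1-\nu)D}=q^4(1-q^{-1})(1+q^{-2})^3\,.
$$
Fix an integer $s$ with $\exp(s)\ge4\Lambda^3$, and put $t=sq$, $A=V^t$. For large $q$ we have
\begin{equation}\label{f:KA}
M(A)\le2\,,\qquad K(A)|A|\le2\exp(-s)q^{4t}\le\frac{q^{4t}}{2\Lambda^3}\,.
\end{equation}

Consider the symmetric matrix $\Psi(x,y)=1/r(x-y)$, $x,y\in V$. The set $V$ splits into $q^2+1$ classes
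of the form $\{cx:c\in\F_q,\,c\ne0\}$, one for each column space. By the proof of Lemma \ref{l:V},
$r(x-y)=D$ if $x,y$ are in different classes, and $r(x-y)=q-2$ if they are different elements of one
class. So every row of $\Psi$ sums to $q+1+1/|V|=q^4/|V|$. If we subtract $1/D$ from all entries of
$\Psi$, then the absolute values in a row sum to $1-(q-3)/D-1/|V|\le1$. Hence the eigenvalues of $\Psi$
on the orthogonal complement of the constants have modulus at most $1$. It follows that the tensor power
$\Psi^{\otimes t}$ has the eigenvalue $q^{4t}/|A|$ on the constants, and its other eigenvalues are
smaller in modulus by a factor of at least $q$.

The entry $\Psi^{\otimes t}(x,y)$ is the reciprocal of the number of representations of $x-y$ as a
difference of two elements of $A$. So for $A'\subseteq A$ with $|A'|=\alpha|A|$, $\alpha\ge1/\Lambda$,
and for $q\ge2\Lambda$, we get
$$
|A'-A'|\ge\sum_{x,y\in A'}\Psi^{\otimes t}(x,y)\ge\Big(\alpha^2-\frac\alpha q\Big)q^{4t}
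\ge\frac{q^{4t}}{2\Lambda^2}\,.
$$
Comparison with (\ref{f:KA}) finishes the proof.
\end{proof}

\begin{remark}
If $2/\e$ is not an integer, we have not determined the best exponent of $K$ in (\ref{f:new}). It lies
between $\kappa(\e)-1/3$ and $\kappa(\e)$. Indeed, let $2/(j+1)<\e<2/j$. By H\"older's inequality $M(A)$
does not increase when $\e$ decreases, so Theorem \ref{t:kappa} shows that the exponent is at least
$\kappa(2/j)$. Moreover, $\kappa(2/j)$ equals $(j+2)/4$ for even $j$ and $(j+2)/4+1/(4j)$ for odd $j$,
whence $\kappa(\e)\le\kappa(2/(j+1))\le\kappa(2/j)+1/3$.

The loss in Theorem \ref{t:threshold} is unbounded, but smaller than any power of $K$. We do not know
whether for bounded $M$ and fixed $\e<1$ there is always a large $A'\subseteq A$ with
$|A'-A'|\le K^{1+o(1)}|A'|$.
\end{remark}

\end{document}
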